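# Minimal Trajectories and Manifolds for Sampling Bandlimited Fields in Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a bandlimited field in $\mathbb R^d$ is measured by a moving sensor, and that the cost is the distance traveled per unit volume, known as the path density. We study the least path density among all trajectories that permit reconstruction with condition number at most $K$. We determine it for every convex spectrum and every $K\ge1$, up to factors that depend only on $d$. The same formula gives the tradeoff between path density, signal-to-noise ratio and mean squared error. For a fixed spectrum the minimum is asymptotic to $\gamma(\log K)^{1-d}$, and we give a variational formula for $\gamma$. We prove a lower bound of Landau type for arbitrary curves, which shows that equispaced parallel lines are exactly optimal for sufficiently elongated boxes. For a disc they are not optimal, even when no amplification of noise is allowed.

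We then pass to sampling manifolds of any dimension $\kappa<d$. Under a non-degeneracy condition we determine the minimal manifold density up to constant factors. It decays as $(\log K)^{\kappa-d}$.

## I. Introduction

### A. Problem description

Suppose that a field $f$ on $\mathbb R^d$, bandlimited to a set $\Omega$, is measured by a sensor traveling through space. Samples along the route are cheap and travel is expensive. The natural cost is therefore the *path density*, the length of the route per unit volume.

Unnikrishnan and Vetterli [1] introduced this metric and asked for its minimum. They proved that in the plane a *uniform set*, meaning a family of equispaced parallel lines, is the best among finite unions of such families. For a disc of radius $\rho$ they obtained the same density $\rho/\pi$ from lines, circles and spirals. They left four questions open.

1. Can any trajectory do better than $\rho/\pi$?
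2. Does Landau's lower bound [3] have an analogue for trajectories?
3. What is the tradeoff between path density and signal-to-noise ratio (SNR)?
4. How should the problem be posed and solved for manifolds of higher dimension?

Gröchenig, Romero, Unnikrishnan and Vetterli [2] showed that the infimum is zero if the reconstruction may be arbitrarily ill-conditioned. They also showed that it is positive once the stability constants are prescribed. This is the form of the problem that we study. We write $\ell^*(\Omega,K)$ for the least path density that is compatible with condition number $K$. The shape of the trajectories is not restricted.

### B. Main results

Let $\Omega$ be a convex body, and let $a_1\ge\dots\ge a_d$ be the semi-axes of the ellipsoid of least volume containing it. Our principal result is that for all $K\ge1$,

$$
\ell^*(\Omega,K)\asymp\prod_{j=2}^d a_j\left(1+\frac{\log K}{1+\log(a_1/a_j)}\right)^{-1},
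$$

with constants that depend only on $d$ (see Theorem 3.5). The same expression, with $K=(1+s)\delta$, gives the path density needed to estimate a Gaussian field with relative mean squared error $\delta$ at SNR $s$. We also obtain the following results.

- The limit of $(\log K)^{d-1}\ell^*(\Omega,K)$ as $K\to\infty$, expressed as the value of an extremal problem (see Theorem 3.6).
- A lower bound of Landau type for arbitrary trajectories. It gives exact optimality of uniform sets for boxes whose aspect ratio exceeds a constant times $\sqrt K\log(4K)$ (see Theorem 3.1 and Corollary 3.2).
- The exact limit for planar spectra whose aspect ratio $E$ tends to infinity. For $K=E^{2t}$ with $t$ not an integer, the best possible gain over uniform sets is the factor $1+\lfloor t\rfloor$ (see Theorem 3.3).
- A trajectory set for the disc with condition number one and path density $\frac{4+\sqrt{15}}8\cdot\frac\rho\pi<\frac\rho\pi$ (see Proposition 2.2).
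- The extension of the principal result to manifolds of every dimension (see Theorem 4.1).

### C. Related work

The closest work is [2]. It solves the problem for parallel lines. For general trajectories it gives a lower bound that decays as a power of $K$, without a matching construction. Sharp conditions for special families of curves appear in [4], [5], and a sufficient condition in terms of surface density appears in [6]. Lower bounds on the length of sampling curves on the sphere and the torus are proved in [7], [8]. The lower bound in our Theorem 3.4 uses test functions centered on the curve, as those papers do.

Our proofs borrow several ideas. Periodic bunched sampling is classical [9]. Products of thin sets of positive capacity are used in [10] to obtain spectral inequalities, and curves that are not pluripolar were found in [11]. These facts motivate our Cantor clusters. Our converse bounds use Landau's eigenvalue count [3] and the Taylor series argument of Duffin and Schaeffer [12]. Theorem 3.6 uses a standard passage from uniform to $L^2$ sampling inequalities [13] and Ohsawa's extension theorem [14].

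### D. Notations and conventions

Throughout, $d\ge2$ and $\Omega\subset\mathbb R^d$ is compact with volume $|\Omega|>0$. The Fourier transform of $f$ is $F(\omega)=\int f(r)e^{-\mathsf i\langle\omega,r\rangle}dr$. The space $\mathcal B_\Omega$ consists of the $f\in L^2(\mathbb R^d)$ with $F=0$ outside $\Omega$. We put

$$
k(r)=(2\pi)^{-d}\int_\Omega e^{\mathsf i\langle\omega,r\rangle}d\omega,\qquad k_x=k(\cdot-x).
$$

Thus $f(x)=\langle f,k_x\rangle$ for $f\in\mathcal B_\Omega$, and $\|k_x\|^2=k(0)=|\Omega|/(2\pi)^d$.

The ball of radius $R$ about $x$ is $B_R^d(x)$, its volume is $\mathrm{Vol}_d(R)$, and $B^d_R=B_R^d(0)$. The width of a convex body is $\mathcal W(\Omega)$. Logarithms are natural unless a base is shown. The letters $c,C$ denote positive constants that may change from line to line. Our problems are unchanged when $\Omega$ is shifted or rotated.

### E. Outline

Section II gives the definitions and two constructions. Section III contains the optimality results, and Section IV extends the principal one to manifolds. Section V describes reconstruction, and Section VI concludes. The longer proofs are in the Appendix.

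## II. Sampling trajectories

### A. Preliminaries

A *trajectory* is a continuous, locally rectifiable map from $\mathbb R$ to $\mathbb R^d$. A *trajectory set* $P$ is a countable family of trajectories. We also write $P$ for the union of their images. Let $\mathcal D^P(R,x)$ be their total arc-length in $B_R^d(x)$, counted with multiplicity. As in [1], the path density is

$$
\ell(P)=\limsup_{R\to\infty}\frac{\sup_x\mathcal D^P(R,x)}{\mathrm{Vol}_d(R)}.
$$

A set is *uniformly discrete* if the distances between its points are bounded away from zero. The next definition follows [2].

**Definition 2.1.** For $K\ge1$, the class $\mathcal N_\Omega(K)$ consists of the trajectory sets $P$ with the following properties.

**(C1)** [*Stability*] There are a uniformly discrete set $\Lambda\subset P$ and constants $0<A\le B\le KA$ such that

$$
A\|f\|^2\le\sum_{\lambda\in\Lambda}|f(\lambda)|^2\le B\|f\|^2,\qquad f\in\mathcal B_\Omega. \tag{1}
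$$

**(C2)** [*Non-degeneracy*] The set $P\cap B^d_R(x)$ lies on a single curve of length at most $\mathcal D^P(R,x)+o(R^d)$, uniformly in $x$.

We call $B/A$ the *condition number*. It measures the amplification of noise in the worst case.

We also use a statistical model. Let the field be stationary circular Gaussian with covariance $k$. Let $\Lambda$ be uniformly discrete with

$$
D(\Lambda):=\limsup_{R\to\infty}\frac{\#(\Lambda\cap B_R^d)}{\mathrm{Vol}_d(R)}>0 .
$$

At SNR $s$, each sample carries independent circular Gaussian noise of variance $\sigma^2=D(\Lambda)/s$. This corresponds to a fixed measurement time per unit volume, shared equally among the samples.

Put $Sf=\sum_{\lambda\in\Lambda} f(\lambda)k_\lambda$, a bounded positive operator on $\mathcal B_\Omega$. The optimal estimator of the field at $x$ is linear, and its mean squared error is

$$
\mathcal E(x)=\inf_{c}\Big(\Big\|k_x-\sum_\lambda c_\lambda k_\lambda\Big\|^2+\sigma^2\sum_\lambda|c_\lambda|^2\Big)=\sigma^2\langle(S+\sigma^2)^{-1}k_x,k_x\rangle . \tag{2}
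$$

The relative error is

$$
\mathrm{mse}(\Lambda,s)=\limsup_{R\to\infty}\frac1{k(0)\mathrm{Vol}_d(R)}\int_{B_R^d}\mathcal E(x)\,dx .
$$

Let $\Gamma$ be a lattice and $v$ one of its basis vectors. Take an arc of length $L$ from $0$ to $v$. Its translates by $\Gamma$ concatenate into trajectories, and we call the resulting trajectory set *periodic*.

**Lemma 2.1.** (i) Any $N$ rectifiable arcs with end-points in a ball of radius $R$ lie on one curve whose length exceeds their total length by at most $C_dRN^{1-1/d}$.

(ii) A periodic trajectory set satisfies (C2) and has path density $L/\det\Gamma$.

*Proof.* (i) The end-points lie on a closed polygon $q_1q_2\dots q_{2N}$ of length $O(RN^{1-1/d})$ [15]. Take the arcs, the sides of the polygon, and second copies of the sides $q_1q_2,q_3q_4,\dots$. They form a connected graph with even degrees. An Euler circuit is the required curve.

(ii) Counting lattice points gives $\mathcal D^P(R,x)=L\,\mathrm{Vol}_d(R)/\det\Gamma+O(R^{d-1})$. The translates based in $B^d_{R+L}(x)$ cover $P\cap B^d_R(x)$, and their total length has the same expansion. They form $O(R^{d-1})$ arcs, so (i) applies. ∎

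### B. Sampling trajectories for $\mathbb R^2$

Let $\Omega$ be the disc of radius $\rho$ about the origin. Put $\Delta=\pi/\rho$ and $h=4\Delta/\sqrt{15}$. The *meander set* is the periodic trajectory set built from the polygonal arc

$$
(0,0)\to(\Delta,0)\to(\Delta,h)\to(0,h)\to(0,2h)
$$

and the lattice generated by $(0,2h)$ and $(2\Delta,h/2)$. Each of its trajectories is a square wave.

**Proposition 2.2.** The meander set belongs to $\mathcal N_\Omega(1)$ and has path density $\frac{4+\sqrt{15}}8\cdot\frac\rho\pi$.

*Proof.* Lemma 2.1 gives (C2) and the density $(2\Delta+2h)/(4\Delta h)$, which is the stated value.

The corners of the trajectories form the set $\Lambda=\Gamma_0+\{0,(\Delta,0)\}$, where $\Gamma_0$ is generated by $(0,h)$ and $(2\Delta,h/2)$. The reciprocal lattice is

$$
\Gamma_0^*=\left\{\tfrac\rho2(m,\sqrt{15}\,n): m,n\in\mathbb Z,\ m+n\text{ even}\right\}.
$$

Its points of norm less than $2\rho$ satisfy $m^2+15n^2<16$. They are $0$ and $(\pm\rho,0)$.

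Let $F$ be smooth and supported in the open disc. The Fourier transform $G$ of $|f|^2$ vanishes for $\|\omega\|\ge2\rho$. Since $1+e^{\pm\mathsf i\rho\Delta}=0$, Poisson summation gives

$$
\sum_{\lambda\in\Lambda}|f(\lambda)|^2=\frac1{2\Delta h}\sum_{\omega\in\Gamma_0^*}(1+e^{\mathsf i\omega_1\Delta})G(\omega)=\frac{\|f\|^2}{\Delta h}.
$$

Such $f$ are dense in $\mathcal B_\Omega$, so (1) holds with $A=B$. ∎

### C. Sampling trajectories for $\mathbb R^d$

For large $K$ we group the samples into widely separated clusters, each of which is a product of finite Cantor sets. A cluster of $n^d$ points and diameter of order $n$ can then be visited along a path of length $O(n)$, while the condition number grows only exponentially in $n$.

Let $\theta=2^{-d-1}$. For an integer $l\ge0$ with binary expansion $l=\sum_i l^{(i)}2^i$, put

$$
c_l=\sum_{i\ge0}l^{(i)}\theta^i\in[0,8/7]. \tag{3}
$$

Suppose that $\Omega\subset\prod_j[-a_j,a_j]$ with $a_1=\max_ja_j$. Choose $0<\epsilon\le1$ and positive integers $n_2,\dots,n_d$. Put

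$$
n_1=\max_{j\ge2}n_j,\qquad \tau=\frac{\epsilon}{2^{d+2}\sqrt d},\qquad w_j=\frac{\tau\pi n_j}{a_1}.
$$

The samples are taken on $\Lambda=Z+\Gamma$, where

$$
Z=\prod_{j=1}^d\{w_jc_l:0\le l<n_j\},\qquad\Gamma=\prod_{j=1}^d\frac{\pi n_j}{a_j}\mathbb Z. \tag{4}
$$

**Theorem 2.3.** The set $\Lambda$ lies on a periodic trajectory set $P$ composed of disjoint simple polygonal curves, with

$$
\ell(P)\le(1+\epsilon)\prod_{j=2}^d\frac{a_j}{\pi n_j}.
$$

Moreover $P\in\mathcal N_\Omega(K)$ for

$$
K=\prod_{j=2}^d\left(\frac{C_0a_1}{\epsilon^2a_j}\right)^{2(n_j-1)},\qquad C_0=9d\,2^{4d+6}.
$$

The proof is in Appendix B.

## III. Optimal sampling trajectories

We now study

$$
\ell^*(\Omega,K)=\inf_{P\in\mathcal N_\Omega(K)}\ell(P).
$$

We begin with a bound of Landau type that holds for trajectories of any shape.

**Theorem 3.1.** Suppose that $\Omega\supset[-a,a]\times\Sigma$, where $\Sigma\subset B_b^{d-1}$ is compact. Put

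$$
q=\lceil\log_4(4K)\rceil,\qquad \zeta=16\pi qb/a.
$$

If the integer $m\ge1$ satisfies $\zeta^me^\zeta/m!<(2K)^{-1/2}$, then

$$
\ell^*(\Omega,K)\ge\binom{m+d-2}{d-1}^{-1}\frac{|\Sigma|}{(2\pi)^{d-1}} .
$$

The proof is in Appendix D. We cut space into slabs perpendicular to the first axis. Within a slab, each passage of the sensor reveals only the transverse derivatives of order less than $m$ at one point, up to an error below the stability margin. A geometric lemma bounds the number of passages, integrated over all slabs, by the length of the route.

**Corollary 3.2.** Let $\Omega=[-a,a]\times\Sigma$, where $\Sigma\subset B_b^{d-1}$ is compact and tiles $\mathbb R^{d-1}$ by lattice translates. If

$$
a/b\ge120\sqrt K\,\lceil\log_4(4K)\rceil,
$$

then $\ell^*(\Omega,K)=|\Sigma|/(2\pi)^{d-1}$. The minimum is attained by a uniform set of lines parallel to the first axis.

*Proof.* Here $\zeta\le0.42/\sqrt K$, and $0.42e^{0.42}<2^{-1/2}$. So Theorem 3.1 applies with $m=1$.

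Let $\Gamma'$ be reciprocal to the tiling lattice. By Parseval's identity, $\frac\pi a\mathbb Z\times\Gamma'$ satisfies (1) with $A=B$. It lies on the uniform set $\mathbb R\times\Gamma'$, which has the stated density. ∎

### A. Optimality for $\mathbb R^2$

For the rectangle $[-a,a]\times[-b,b]$ with $a\ge b$, the range in Corollary 3.2 is sharp up to a constant and the logarithm. Indeed, if $a/b\le\sqrt K/(4C_0)$, then Theorem 2.3 with $n_2=2$ and $\epsilon=\frac12$ saves a quarter of the length of the uniform set.

The next theorem shows that further gains come in steps, whatever the shape of the spectrum.

**Theorem 3.3.** Fix $t\ge0$ that is not a positive integer. For a convex body $\Omega\subset\mathbb R^2$, put $E=\operatorname{diam}(\Omega)/\mathcal W(\Omega)$. As $E\to\infty$, uniformly in $\Omega$,

$$
\ell^*(\Omega,E^{2t})=\frac{1+o(1)}{1+\lfloor t\rfloor}\cdot\frac{\mathcal W(\Omega)}{2\pi}.
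$$

*Proof.* Write $m=1+\lfloor t\rfloor$ and $W=\mathcal W(\Omega)$, and fix $0<\epsilon<1$.

The body lies in a rectangle with sides $EW$ and $W$. For large $E$ we have $(C_0E/\epsilon^2)^{2(m-1)}\le E^{2t}$. Theorem 2.3 with $n_2=m$ gives the upper bound $(1+\epsilon)W/(2\pi m)$.

For the lower bound, let $I_1$ be a diameter of $\Omega$. A convex body has a chord of length at least $W$ in every direction, so $\Omega$ contains a segment $I_2\perp I_1$ of length $W$. By convexity it contains the rectangle $\epsilon I_1+(1-\epsilon)I_2$.

For this rectangle, $\zeta=O(E^{-1}\log E)$ in Theorem 3.1. Since $m>t$, the hypothesis of that theorem holds for large $E$. We get the lower bound $(1-\epsilon)W/(2\pi m)$. ∎

For isotropic fields, uniform sets are not optimal for any $K$.

**Theorem 3.4.** If $\Omega$ is a disc of radius $\rho$, then

$$
\frac23\cdot\frac\rho\pi\le\ell^*(\Omega,1)\le\frac{4+\sqrt{15}}8\cdot\frac\rho\pi<0.985\,\frac\rho\pi .
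$$

The upper bound is Proposition 2.2. The lower bound is proved in Appendix E.

### B. Optimality for $\mathbb R^d$

Let $\Omega$ be a convex body, and let $a_1\ge\dots\ge a_d$ be the semi-axes of the ellipsoid of least volume containing it. For $1\le\kappa<d$ define

$$
\Phi_\kappa(K)=\prod_{j=\kappa+1}^da_j\left(1+\frac{\log K}{1+\log(a_\kappa/a_j)}\right)^{-1}. \tag{5}
$$

Let $\ell^\circ(\Omega,s,\delta)$ be the infimum of $\ell(P)$ over the trajectory sets that satisfy (C2) and contain a set $\Lambda$ with $\mathrm{mse}(\Lambda,s)\le\delta$.

**Theorem 3.5.** There are $c,C>0$, depending only on $d$, with the following property. If $s\ge1$, $\frac1{1+s}\le\delta\le\frac12$ and $K=(1+s)\delta$, then for every convex body $\Omega$,

$$
c\,\Phi_1(K)\le\ell^\circ(\Omega,s,\delta)\le\ell^*(\Omega,K)\le C\,\Phi_1(K).
$$

Every $K\ge1$ arises in this way, with $\delta=\frac12$ and $s=2K-1$. The proof is in Appendix F.

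**Example 3.1.** For a ball of radius $\rho$, the minimal path density has order $(\rho/(1+\log K))^{d-1}$. At a fixed error level in the plane, the distance to be traveled at high SNR is thus inversely proportional to the SNR in decibels, up to constant factors.

The leading constant as $K\to\infty$ can also be identified. Put $H(y)=\max_{\omega\in\Omega}\langle\omega,-y\rangle$. Let $\mathcal U$ be the class of plurisubharmonic functions $u$ on $\mathbb C^d$ such that

$$
u(x+\mathsf iy)\le H(y),\qquad \sup_{\mathbb R^d}u=0.
$$

The basic example is $\log|f|$, where $f$ has spectrum in $\Omega$ and $\|f\|_\infty=1$. Define

$$
\Theta(P)=\sup_{u\in\mathcal U}\Big(-\sup_Pu\Big),\qquad\gamma(\Omega)=\inf_P\ \ell(P)\,\big(2\Theta(P)\big)^{d-1}.
$$

The infimum is over the trajectory sets that satisfy (C2) and have $\ell(P)$ and $\Theta(P)$ finite.

**Theorem 3.6.** For every convex body $\Omega$,

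$$
\lim_{K\to\infty}(\log K)^{d-1}\ell^*(\Omega,K)=\gamma(\Omega)\in(0,\infty).
$$

The proof is in Appendix G.

## IV. Generalization to higher dimensional sampling manifolds

Let $P$ be a countable family of $\kappa$-dimensional manifolds embedded in $\mathbb R^d$. Let $\mathcal V^P_\kappa(R,x)$ be their total $\kappa$-dimensional volume in $B^d_R(x)$. The *manifold density* $\mu_\kappa(P)$ of [1] is defined like $\ell(P)$, with $\mathcal V^P_\kappa$ in place of $\mathcal D^P$.

As noted in [1], a condition is needed to exclude tiny patches around the points of a sampling lattice. For $\kappa\ge2$ connectedness does not suffice, because patches can be joined by thin strips. We fix $0<\beta\le1$ and use the following condition.

**(M2)** [*Non-degeneracy*] $\mathcal V_\kappa^P(r,x)\ge\beta\,\mathrm{Vol}_\kappa(r)$ for all $x\in P$ and all $r>0$.

Unions of affine subspaces satisfy (M2) with $\beta=1$. Uniformly Lipschitz graphs over $\kappa$-planes satisfy it for some $\beta$.

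Let $\mu_\kappa^*(\Omega,K)$ be the infimum of $\mu_\kappa(P)$ under (C1) and (M2). Define $\mu^\circ_\kappa(\Omega,s,\delta)$ in the same way, with the requirement $\mathrm{mse}(\Lambda,s)\le\delta$ for some $\Lambda\subset P$ in place of (C1).

**Theorem 4.1.** Let $1\le\kappa<d$, and let $\Omega,s,\delta,K$ be as in Theorem 3.5. Then

$$
c\,\Phi_\kappa(K)\le\mu_\kappa^\circ(\Omega,s,\delta)\le\mu_\kappa^*(\Omega,K)\le C\,\Phi_\kappa(K),
$$

where $c,C>0$ depend only on $d$ and $\beta$.

The proof is in Appendix F. Convexity is used there only to compare $|\Omega|$ with the volume of an enclosing box. Hence the order $(1+\log K)^{\kappa-d}$ holds for every compact spectrum of positive volume, with constants that depend on the spectrum.

## V. Reconstruction schemes

The samples at the corners of the meander set form a tight frame. The field is recovered by low-pass filtering:

$$
f=\Delta h\sum_{\lambda\in\Lambda}f(\lambda)k_\lambda .
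$$

The sets (4) are products, so they can be treated one coordinate at a time. In the $j$-th coordinate the samples form $n_j$ uniform streams. By (6) below, their spectra are obtained from $n_j$ sub-bands of the field through a Vandermonde matrix that does not depend on the frequency. Reconstruction therefore requires the inversion of only $d$ fixed matrices.

## VI. Conclusion and future work

We have found the order of the minimal path density and manifold density for stable sampling, in every dimension and at every noise level. Table I lists the optimality results.

| Spectrum | Range | Conclusion | Result |
|---|---|---|---|
| Convex body | All $K$ and $\kappa$ | Minimum up to constants | Thms. 3.5, 4.1 |
| Convex body | $K\to\infty$ | Formula for the leading constant | Thm. 3.6 |
| Long cylinder over a tile | $\sqrt K\log(4K)\le c\,a/b$ | Uniform set exactly optimal | Cor. 3.2 |
| Thin planar body | $K=E^{2t}$ | Gain of $1+\lfloor t\rfloor$ | Thm. 3.3 |
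| Disc | $K=1$ | Uniform set not optimal | Thm. 3.4 |

*Table I. Summary of results.*

Several questions remain. We do not know the exact value of $\ell^*(\Omega,1)$ for the disc, or whether uniform sets are optimal for the square when $K=1$. We have no closed form for $\gamma(\Omega)$. Our trajectories also turn sharply, and it would be useful to know the tradeoff under a bound on curvature.

## Appendix

### A. List of symbols

| Symbol | Meaning |
|---|---|
| $k$, $k_x$ | Reproducing kernel of $\mathcal B_\Omega$ and its translates |
| $\ell(P)$, $\mu_\kappa(P)$ | Path density and manifold density |
| $\ell^*$, $\mu_\kappa^*$ | Infima at a given condition number |
| $\ell^\circ$, $\mu_\kappa^\circ$ | Infima at a given SNR and error |
| $c_l$ | Cantor nodes (3) |
| $\Phi_\kappa$ | Tradeoff function (5) |

### B. Proof of Theorem 2.3

**Lemma B.1.** Let $n\ge1$ and $0<\tau\le\frac14$. The set $\frac{\pi n}a\big(\{\tau c_l:0\le l<n\}+\mathbb Z\big)$ satisfies (1) for the spectrum $[-a,a]$, with $B/A\le(3/(\tau\theta))^{2(n-1)}$.

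*Proof.* Let $J=[-a,-a+2a/n]$ and $z_l=e^{2\pi\mathsf i\tau c_l}$. Parseval's identity on $J$ gives

$$
\sum_{j\in\mathbb Z}\Big|f\Big(\frac{\pi n}a(\tau c_l+j)\Big)\Big|^2=\frac{|J|}{4\pi^2}\int_J\Big|\sum_{m=0}^{n-1}z_l^m\,F\Big(\omega+\frac{2am}n\Big)\Big|^2d\omega . \tag{6}
$$

Hence $B/A\le\|V\|^2\|V^{-1}\|^2$, where $V=(z_l^m)$. Clearly $\|V\|\le n$.

Let $v(j)$ be the exponent of $2$ in the integer $j$. The binary digits of $l$ and $l'$ first differ at position $v(l-l')$. Therefore $|c_l-c_{l'}|\ge\frac12\theta^{v(l-l')}$, and

$$
|z_l-z_{l'}|\ge4\tau|c_l-c_{l'}|\ge2\tau\theta^{v(l-l')}.
$$

For fixed $l$ we have

$$
\sum_{l'\ne l}v(l-l')=v(l!)+v((n-1-l)!)\le n-1 .
$$

The columns of $V^{-1}$ are the coefficient vectors of the Lagrange polynomials for the nodes $z_l$. The norm of such a vector is at most the maximum of the polynomial on the unit circle. This maximum is at most

$$
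\prod_{l'\ne l}\frac2{|z_l-z_{l'}|}\le(\tau\theta)^{1-n}.
$$

Thus $\|V\|\|V^{-1}\|\le n^{3/2}(\tau\theta)^{1-n}\le(3/(\tau\theta))^{n-1}$. ∎

*Condition number.* The $j$-th factor of $\Lambda$ has the form in Lemma B.1, with parameters $a_j$, $n_j$ and $\tau a_j/a_1$. The bounds in (1) multiply under Cartesian products, and they persist when the spectrum is made smaller. Hence

$$
\frac BA\le\prod_{j=1}^d\Big(\frac{3a_1}{\tau\theta a_j}\Big)^{2(n_j-1)}\le\prod_{j=2}^d\Big(\frac{9a_1}{\tau^2\theta^2a_j}\Big)^{2(n_j-1)}=K .
$$

The second inequality uses $n_1-1\le\sum_{j\ge2}(n_j-1)$.

*The path.* Order the points $x=(w_jc_{l_j})_j$ of $Z$ by the linear form

$$
\sum_j2^{-j}x_j/w_j=\sum_{i,j}l_j^{(i)}\,2^{-(d+1)i-j}.
$$

This is the lexicographic order of the interleaved binary digits. Join consecutive points by segments. The resulting polygon is simple, because the form increases strictly along it. It runs from $0$ to the opposite corner of the bounding box of $Z$.

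Let $w=(w_1,\dots,w_d)$. At most $2^{d(i+1)}$ consecutive pairs first differ in a digit of position $i$. Each such pair is at distance at most $\frac87\theta^i\|w\|$. So the polygon has length at most $\frac87\,2^{d+1}\|w\|$.

Complete the arc by a segment from the last corner to $(\pi n_1/a_1,0,\dots,0)$. The total length is at most

$$
\frac{\pi n_1}{a_1}+2^{d+2}\|w\|\le(1+\epsilon)\frac{\pi n_1}{a_1}.
$$

Each side of the bounding box is shorter than the corresponding period of $\Gamma$. The translates of the arc therefore form disjoint simple curves. Lemma 2.1 gives (C2) and the bound on $\ell(P)$. ∎

### C. Two lemmas on the reproducing kernel

The lemmas in this subsection also hold for $d=1$. Let $T_R$ be the operator on $\mathcal B_\Omega$ with $\langle T_Rf,f\rangle=\int_{B_R^d}|f|^2$. Then $0\le T_R\le I$, and for every bounded operator $X$,

$$
\operatorname{tr}(T_RX)=\int_{B_R^d}\langle Xk_x,k_x\rangle\,dx .
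$$

**Lemma C.1.** Let $\nu$ be a positive measure with mass at most $M$ in each unit ball. The integral of $|k(x-y)|^2\,dx\,d\nu(y)$ over the pairs with exactly one of $x,y$ in $B_R^d$ is $o(R^d)$. The estimate depends only on $\Omega$ and $M$.

*Proof.* We have $k=k*\psi$ for a Schwartz function $\psi$, and so $|k|^2\le\|\psi\|_1\,|k|^2*|\psi|$. It follows that $k^*(w)=\sup_{\|z\|\le1}|k(w+z)|^2$ is integrable.

Bound $|k(x-y)|^2$ by the mean of $k^*(x-y')$ over $y'\in B^d_1(y)$. The integral is then at most $CM\iint k^*(x-y')\,dx\,dy'$. This last integral is over the pairs with $\|x\|\le R$ and $\|y'\|>R-1$, or with $\|x\|>R$ and $\|y'\|\le R+1$.

For each fixed difference $x-y'$, the set of such $x$ has volume $o(R^d)$. Its volume is $O(R^d)$ uniformly in the difference. Dominated convergence completes the proof. ∎

Suppose that $\Lambda$ satisfies (1). Apply (1) to $k_x$ and integrate over $x\in B_R^d$. Lemma C.1 gives

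$$
A-o(1)\le\frac{\#(\Lambda\cap B_R^d)}{\mathrm{Vol}_d(R)}\le B+o(1). \tag{7}
$$

The next lemma is a form of Landau's argument [3].

**Lemma C.2.** Let $\nu$ be as in Lemma C.1, and suppose that $\int|f|^2d\nu\ge\frac34A\|f\|^2$ on $\mathcal B_\Omega$. Then

$$
\int_{B_R^d}|f|^2d\nu\ge\tfrac12A\|f\|^2
$$

on a subspace of dimension at least $k(0)\mathrm{Vol}_d(R)-o(R^d)$. The error term depends only on $\Omega$, $M$ and $A$.

*Proof.* We have $\operatorname{tr}T_R=k(0)\mathrm{Vol}_d(R)$. Lemma C.1 for Lebesgue measure gives $\operatorname{tr}(T_R-T_R^2)=o(R^d)$.

Let $\Pi$ be the spectral projection of $T_R$ for $[\frac12,1]$. Its rank is at least $\operatorname{tr}(2T_R^2-T_R)=k(0)\mathrm{Vol}_d(R)-o(R^d)$.

Let $X$ be the operator with $\langle Xf,f\rangle=\int_{\|y\|>R}|f|^2d\nu$. Since $\Pi\le2T_R$, Lemma C.1 gives $\operatorname{tr}(\Pi X\Pi)\le2\operatorname{tr}(T_RX)=o(R^d)$. Hence only $o(R^d)$ eigenvalues of $\Pi X\Pi$ exceed $A/4$. The orthogonal complement of their eigenvectors in the range of $\Pi$ is the required subspace. ∎

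### D. Proof of Theorem 3.1

Write the points of $\mathbb R^d$ as $(x,y)\in\mathbb R\times\mathbb R^{d-1}$. The exact results depend on the coefficient of $L$ in the following lemma being one.

**Lemma D.1.** Consider a curve of length $L$, and let $r>0$. There are finite sets $Y_\xi\subset\mathbb R^{d-1}$, $\xi\in\mathbb R$, such that

$$
\int_{\mathbb R}\#Y_\xi\,d\xi\le L+2r,
$$

and every point $(x,y)$ of the curve with $|x-\xi|\le r$ satisfies $\operatorname{dist}(y,Y_\xi)\le16r$.

*Proof.* Cut the curve into consecutive arcs numbered $1,\dots,N$. Arc $i$ starts at $(x_i,y_i)$. It ends when $\|y-y_i\|$ first reaches $8r$, or when the curve ends. Its length $L_i$ is at least $8r$ for $i<N$. On the arcs $i-1$, $i$ and $i+1$ we have $\|y-y_i\|\le16r$.

Let $I_i$ be the range of $x$ on arc $i$, and let $J_i=I_i+[-r,r]$. For given $\xi$, split $\{i:\xi\in J_i\}$ into maximal runs of consecutive integers. A run of length $p$ is served by $\lceil p/3\rceil$ of the points $y_i$. We let these points form $Y_\xi$.

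A run of length $p$ contains $p-1$ consecutive pairs and $(p-2)_+$ consecutive triples. Moreover

$$
\lceil p/3\rceil\le p-(p-1)+\tfrac12(p-2)_+ . \tag{8}
$$

Put $o_i=|I_i\cap I_{i+1}|$ and $z_i=|J_{i-1}\cap J_i\cap J_{i+1}|$. The intervals $I_i$ and $I_{i+1}$ share the point $x_{i+1}$. Hence $J_i\cap J_{i+1}=(I_i\cap I_{i+1})+[-r,r]$, which has length $o_i+2r$. In particular,

$$
z_i\le\min(o_{i-1},o_i)+2r. \tag{9}
$$

Sum (8) over the runs and integrate in $\xi$. This gives

$$
\begin{aligned}
\int\#Y_\xi\,d\xi&\le\sum_{i\le N}(|I_i|+2r)-\sum_{i<N}(o_i+2r)+\frac12\sum_{1<i<N}z_i\\
&\le2r+\sum_{i\le N}|I_i|+\frac12\sum_{1<i<N}(z_i-o_{i-1}-o_i).
\end{aligned}
$$

Always $|I_i|\le L_i$, and by (9) we have $z_i-o_{i-1}-o_i\le2r$. It therefore suffices to show that $L_i\ge|I_i|+r$ whenever $z_i>o_{i-1}+o_i$.

In that case (9) gives $o_{i-1},o_i<2r$. Also $J_{i-1}\cap J_i\cap J_{i+1}$ contains a point, and this point is within $3r$ of both $x_i$ and $x_{i+1}$. So $|x_{i+1}-x_i|\le6r$.

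Arc $i$ visits both ends of $I_i$, and hence $L_i\ge2|I_i|-6r$. Averaging this with $L_i\ge8r$ gives $L_i\ge|I_i|+r$. ∎

We now prove the theorem. Assume that $|\Sigma|>0$. Let $P\in\mathcal N_\Omega(K)$, with $\Lambda,A,B$ as in (C1), and put $r=\pi q/a$.

*Step 1: restriction to a slab.* Let $g$ be a function of one variable with $\|g\|=1$, whose Fourier transform $G$ is a multiple of $\cos^q(\pi\omega/2a)$ on $[-a,a]$ and is zero elsewhere.

Since $G$ vanishes to order $q$ at $\pm a$, we have $x^qg\in\mathcal B_{[-a,a]}$. On $[-a,a]$, the function $G$ is a combination of the orthogonal exponentials $e^{\mathsf i(q-2j)\pi\omega/2a}$ with $0\le j\le q$. Therefore

$$
\|x^qg\|\le(q\pi/2a)^q=(r/2)^q.
$$

For $\xi\in\mathbb R$ define a measure on $\mathbb R^{d-1}$ by

$$
\int\varphi\,d\nu_\xi=\sum_{(x,y)\in\Lambda,\ |x-\xi|\le r}|g(x-\xi)|^2\varphi(y).
$$

Its mass in unit balls is bounded uniformly in $\xi$.

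Let $\phi\in\mathcal B_\Sigma$ and $f(x,y)=g(x-\xi)\phi(y)$. Applying the upper bound in (1) to $(x-\xi)^qf$ gives

$$
\sum_{(x,y)\in\Lambda,\ |x-\xi|>r}|f(x,y)|^2\le4^{-q}B\|\phi\|^2\le\tfrac14A\|\phi\|^2 .
$$

Applying (1) to $f$ itself now gives

$$
\tfrac34A\|\phi\|^2\le\int|\phi|^2d\nu_\xi\le B\|\phi\|^2 . \tag{10}
$$

*Step 2: counting in a slab.* By (C2), $\Lambda\cap B_R^d$ lies on a curve of length $L\le\mathcal D^P(R,0)+o(R^d)$. Take the sets $Y_\xi$ of Lemma D.1 for this curve.

For $|\xi|<R-r$ put $R_\xi=(R^2-(|\xi|+r)^2)^{1/2}$. Every atom of $\nu_\xi$ in $B^{d-1}_{R_\xi}$ comes from a point of $\Lambda\cap B_R^d$. It therefore lies within $16r$ of $Y_\xi$.

By (10) and Lemma C.2, there is a subspace $V_\xi\subset\mathcal B_\Sigma$ with

$$
\dim V_\xi\ge\frac{|\Sigma|}{(2\pi)^{d-1}}\mathrm{Vol}_{d-1}(R_\xi)-o(R^{d-1}), \tag{11}
$$

uniformly in $\xi$, on which $\int_{B^{d-1}_{R_\xi}}|\phi|^2d\nu_\xi\ge\frac12A\|\phi\|^2$.

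Suppose that $\phi\in V_\xi$ and that all its derivatives of order less than $m$ vanish on $Y_\xi$. Put

$$
N_p=\Big(\sum_{i_1,\dots,i_p}|\partial_{i_1}\cdots\partial_{i_p}\phi|^2\Big)^{1/2}.
$$

The derivatives of $\phi$ belong to $\mathcal B_\Sigma$, so (10) gives $\|N_p\|_{L^2(\nu_\xi)}\le\sqrt B\,b^p\|\phi\|$.

Let $y$ be within $16r$ of a point $y'\in Y_\xi$. The entire function $\chi(t)=\phi(y+t(y'-y))$ vanishes to order $m$ at $t=1$. Use Taylor's formula at $1$, and then expand $\chi^{(m)}$ at $0$. This gives

$$
|\phi(y)|\le\frac1{m!}\max_{[0,1]}|\chi^{(m)}|\le\frac1{m!}\sum_{p\ge0}\frac{(16r)^{m+p}}{p!}N_{m+p}(y).
$$

Since $16rb=\zeta$, Minkowski's inequality yields

$$
\sqrt{A/2}\,\|\phi\|\le\sqrt B\,\frac{\zeta^me^\zeta}{m!}\|\phi\|.
$$

The hypothesis of the theorem forces $\phi=0$. Counting the linear conditions imposed on $\phi$, we conclude that

$$
\dim V_\xi\le\binom{m+d-2}{d-1}\#Y_\xi .
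$$

*Step 3: integration over the slabs.* The integral of $\mathrm{Vol}_{d-1}(R_\xi)$ over $|\xi|<R-r$ is $\mathrm{Vol}_d(R)-O(R^{d-1})$. Hence (11) and Lemma D.1 give

$$
\frac{|\Sigma|}{(2\pi)^{d-1}}\mathrm{Vol}_d(R)-o(R^d)\le\binom{m+d-2}{d-1}(L+2r).
$$

Divide by $\mathrm{Vol}_d(R)$ and let $R\to\infty$. ∎

### E. Proof of the lower bound in Theorem 3.4

Center the disc at the origin. Then $k(x)/k(0)$ is the mean of $\cos\langle\omega,x\rangle$ over the disc, and the mean of $\langle\omega,x\rangle^2$ is $\rho^2\|x\|^2/4$. The function $\cos\sqrt v$ is convex on $[0,\pi^2]$. By Jensen's inequality,

$$
k(x)\ge k(0)\cos(\rho\|x\|/2)\qquad\text{for }\rho\|x\|\le\pi .
$$

Since $\sin^2v\le\frac34v$ for $v\ge0$, it follows that for all $x$,

$$
|k(x)|^2\ge k(0)^2(1-\|x\|/r_0)_+,\qquad r_0=\frac8{3\rho}.
$$

Let $P\in\mathcal N_\Omega(1)$. The $N$ points $\lambda_i$ of $\Lambda\cap B_R^2$ lie on a curve of length $L\le\mathcal D^P(R,0)+o(R^2)$. Choose arc-length parameters $t_i$ for them, so that $\|\lambda_i-\lambda_j\|\le|t_i-t_j|$. Apply (1) to each $k_{\lambda_i}$ and sum over $i$. With the Cauchy–Schwarz inequality, this gives

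$$
\frac{NB}{k(0)}\ge\sum_{i,j}\Big(1-\frac{|t_i-t_j|}{r_0}\Big)_+=\frac1{r_0}\int\Big(\sum_i\mathbf 1_{[t_i,t_i+r_0]}\Big)^2\ge\frac{N^2r_0}{L+r_0}.
$$

By (7) and $A=B$, we have $N/B=\mathrm{Vol}_2(R)+o(R^2)$. Therefore $\ell(P)\ge k(0)r_0=2\rho/(3\pi)$. ∎

### F. Proof of Theorems 3.5 and 4.1

We treat the two theorems together. For trajectory sets, $\kappa=1$ and $\mu_1=\ell$.

After a rigid motion, $\Omega\subset\prod_j[-a_j,a_j]$. By John's theorem [16], $\Omega$ contains its least enclosing ellipsoid shrunk by the factor $d$. Hence $k(0)\ge c\prod_ja_j$.

*The upper bound.* Apply Theorem 2.3 in the coordinates $\kappa,\dots,d$, with $\epsilon=1$ and

$$
n_j=1+\Big\lfloor\frac{\log K}{2d\log(C_0a_\kappa/a_j)}\Big\rfloor,\qquad j>\kappa .
$$

The condition number is at most $K$. Since $1+\lfloor x\rfloor\ge(1+x)/2$, the path density is at most $C\Phi_\kappa(K)$.

For $\kappa>1$, multiply each curve by $\mathbb R^{\kappa-1}$, and sample the new coordinates on $\prod_{j<\kappa}\frac\pi{a_j}\mathbb Z$. This changes neither the density nor the condition number. Each curve has length at least $2r$ in any ball of radius $r$ centered on it. By Fubini's theorem, (M2) holds with $\beta=1$.

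*The middle inequality.* If $\Lambda$ satisfies (C1), then (7) gives $A\ge D(\Lambda)/K=s\sigma^2/K$. By (2),

$$
\mathrm{mse}(\Lambda,s)\le\frac{\sigma^2}{A+\sigma^2}\le\frac K{s+K}\le\delta .
$$

*The lower bound.* We use the following estimate.

**Lemma F.1.** Let $P$ satisfy (C2) with $\kappa=1$, or (M2). Let $\Lambda\subset P$ be uniformly discrete with $D(\Lambda)>0$. For all $n\ge1$ and $s>0$,

$$
1-\mathrm{mse}(\Lambda,s)\le C\frac{\mu_\kappa(P)}{\Phi_\kappa(e^n)}+2\cdot4^de^{-6n}s .
$$

*Proof.* Put $r=n/a_\kappa$. As $R\to\infty$, the set $P\cap B_R^d$ can be covered by

$$
Cr^{-\kappa}(\mu_\kappa(P)+o(1))\mathrm{Vol}_d(R) \tag{12}
$$

cubes of half-side $r$. Under (C2), cut the covering curve into arcs of length $r$. Under (M2), take a maximal $r$-separated subset of $P\cap B_R^d$, and add up the volumes of $P$ in the disjoint balls of radius $r/3$ about its points.

Divide the $j$-th side of each cube into $\lceil a_j/a_\kappa\rceil$ equal parts. Put $L_j=1$ for $j\le\kappa$, and $L_j=1+\log(a_\kappa/a_j)$ for $j>\kappa$. If $z$ is the center of one of the resulting boxes and $z+t$ lies in that box, then

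$$
|\omega_jt_j|\le ne^{1-L_j}\qquad\text{for }\omega\in\Omega .
$$

Let $m_j=\lceil6n/L_j\rceil$. The Taylor polynomial of $e^{-\mathsf i\omega_jt_j}$ of degree less than $m_j$ has error at most

$$
\Big(\frac{e\cdot ne^{1-L_j}}{m_j}\Big)^{m_j}\le\Big(\frac{e^2L_je^{-L_j}}6\Big)^{m_j}\le e^{-m_jL_j/2}\le e^{-3n}.
$$

Here we used $Le^{-L/2}\le2/e$. The product of these $d$ polynomials approximates $e^{-\mathsf i\langle\omega,t\rangle}$ on $\Omega$ within $\eta=2^de^{-3n}$.

Let $V\subset\mathcal B_\Omega$ be spanned by the functions whose Fourier transforms on $\Omega$ are $\omega^\alpha e^{-\mathsf i\langle\omega,z\rangle}$, where $z$ is the center of a box and $0\le\alpha_j<m_j$. We have shown that

$$
\operatorname{dist}(k_\lambda,V)^2\le\eta^2k(0),\qquad\lambda\in\Lambda\cap B_R^d . \tag{13}
$$

For $j\le\kappa$ we have $\lceil a_j/a_\kappa\rceil m_j\le14ra_j$. For $j>\kappa$ the side is not divided, and $m_j\le6(1+n/L_j)$. By (12) and $\prod_j a_j\le Ck(0)$,

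$$
\dim V\le C\,\frac{\mu_\kappa(P)+o(1)}{\Phi_\kappa(e^n)}\,k(0)\mathrm{Vol}_d(R). \tag{14}
$$

Let $\Pi$ be the orthogonal projection onto $V$, and let $\Pi'=I-\Pi$. Split $S=S_{\rm in}+S_{\rm out}$ according to whether $\lambda\in B_R^d$. Then $S\le S_1+S_2$, where

$$
S_1=2\Pi S_{\rm in}\Pi,\qquad S_2=2\Pi'S_{\rm in}\Pi'+S_{\rm out}.
$$

The function $\chi(t)=1-\sigma^2/(t+\sigma^2)$ is operator monotone. The difference $\chi(S_1+S_2)-\chi(S_2)$ lies between $0$ and $I$. By the resolvent identity its rank is at most $\dim V$. Also $\chi(S_2)\le S_2/\sigma^2$. Using (2), (13) and Lemma C.1, we obtain

$$
\begin{aligned}
\int_{B_R^d}(k(0)-\mathcal E(x))\,dx&=\operatorname{tr}(T_R\chi(S))\le\dim V+\sigma^{-2}\operatorname{tr}(T_RS_2)\\
&\le\dim V+2\sigma^{-2}\eta^2k(0)\,\#(\Lambda\cap B_R^d)+o(R^d).
\end{aligned}
$$

Divide by $k(0)\mathrm{Vol}_d(R)$, insert (14), and let $R\to\infty$. ∎

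Now suppose that $\mathrm{mse}(\Lambda,s)\le\delta$. By (2), multiplying $\sigma^2$ by a factor of at least one multiplies $\mathcal E$ by at most that factor. Hence $\mathrm{mse}(\Lambda,s')\le\frac12$ for $s'=2\delta s\le2K$.

Apply Lemma F.1 at SNR $s'$ with $n=d+\log K$. Its last term is at most $4^{d+1}e^{-6d}<\frac14$. Therefore

$$
\mu_\kappa(P)\ge c\,\Phi_\kappa(e^dK)\ge c\,(d+1)^{-d}\,\Phi_\kappa(K). \qquad∎
$$

### G. Proof of Theorem 3.6

A shift of $\Omega$ adds a linear function to $H$ and does not change $\Theta$. So we may assume that $0$ is an interior point of $\Omega$. Fix $0<\epsilon<1$, and fix a Schwartz function $\psi$ with spectrum in $\epsilon\Omega$ and $\psi(0)=1$. In this subsection, constants may depend on $\Omega$ and $\epsilon$.

*The upper bound.* Let $P$ be admissible in the definition of $\gamma(\Omega)$. We dilate it by a large factor $t$.

Let $f$ have spectrum in $(1+\epsilon)\Omega$, with $\|f\|_\infty=1$. Then $\log|f(tz)|/((1+\epsilon)t)$ belongs to $\mathcal U$. Hence

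$$
\sup_{tP}|f|\ge e^{-(1+\epsilon)t\Theta(P)} . \tag{15}
$$

Partition $\mathbb R^d$ into unit cubes, and put $m=\lceil t\rceil$ and $N=m^d$. By Bernstein's inequality, on each cube $f$ is within $\eta=C^m/m!$ of a polynomial of degree less than $m$.

Restrict these polynomials to the part of $tP$ in the cube. The resulting space has dimension at most $N$. Choose interpolation points for it whose determinant has at least half the supremal modulus. By Cramer's rule, the Lagrange functions are bounded by $2$ on that part of $tP$.

Let $\Lambda$ be a maximal $\eta$-separated subset of all the chosen points. It does not depend on $f$. Bernstein's inequality gives

$$
\sup_{tP}|f|\le2N\sup_\Lambda|f|+CN\eta .
$$

The last term decays faster than any exponential in $t$. By (15), for large $t$ every bounded $f$ with spectrum in $(1+\epsilon)\Omega$ satisfies

$$
\|f\|_\infty\le M\sup_\Lambda|f|,\qquad M=4Ne^{(1+\epsilon)t\Theta(P)} .
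$$

For $f\in\mathcal B_\Omega$, apply this to $f\psi(\cdot-x)$. We get

$$
|f(x)|^2\le M^2\sum_{\lambda\in\Lambda}|f(\lambda)|^2|\psi(\lambda-x)|^2.
$$

Integration in $x$ gives the lower bound in (1) with $A=(M\|\psi\|)^{-2}$. There are at most $N$ points per cube, so the Plancherel–Pólya inequality gives $B\le CN$.

Thus $\log(B/A)\le t\,(2(1+\epsilon)\Theta(P)+\epsilon)$ for large $t$. Choose $t$ so that the right side equals $\log K$. The set $tP$ satisfies (C2), and $\ell(tP)=t^{1-d}\ell(P)$. Letting $K\to\infty$, then $\epsilon\to0$, and taking the infimum over $P$, we obtain

$$
\limsup_{K\to\infty}(\log K)^{d-1}\ell^*(\Omega,K)\le\gamma(\Omega).
$$

*The lower bound.* We use Ohsawa's extension theorem [14] for a single point, in the following form. If $\varphi$ is plurisubharmonic on $\mathbb C^d$ and $\varphi(x_0)>-\infty$, there is an entire function $f$ with $f(x_0)=1$ and

$$
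\int_{\mathbb C^d}\frac{|f|^2e^{-\varphi}}{(1+\|z-x_0\|^2)^{d+1}}\le C_de^{-\varphi(x_0)}. \tag{16}
$$

Let $P\in\mathcal N_\Omega(K)$ have finite path density, with $\Lambda$ as in (C1). We first add small loops to $P$, and then bound $\Theta$ for the enlarged set.

*Step 1: adding loops.* Let $\Lambda_0$ be a maximal $1$-separated subset of $\Lambda$. By (C2), it has at most $\mathcal D^P(R,x)+o(R^d)$ points in $B_R^d(x)$.

Let $\mathcal C$ be the closure of $\{wc_l:l\ge0\}$, where $w>0$. This is a Cantor set of positive Hausdorff dimension, and hence of positive logarithmic capacity. By the length estimate in Appendix B and the Arzelà–Ascoli theorem, $\mathcal C^d$ lies on a closed curve of length $O(w)$ through $0$. Choose $w$ so that this length is at most $\epsilon$.

Attach a translate of this curve at each point of $\Lambda_0$. The new set $P'$ has $\ell(P')\le(1+\epsilon)\ell(P)$. It also satisfies (C2). Indeed, the loops based inside a ball can be inserted into the covering curve, and the $O(R^{d-1})$ loops near its boundary are handled by Lemma 2.1.

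*Step 2: an estimate near $\Lambda_0$.* Let $u\in\mathcal U$, and choose $x_0\in\mathbb R^d$ with $u(x_0)\ge-1$. Apply (16) with $\varphi=2(1-\epsilon)u$. The sub-mean value inequality gives

$$
|f(z)|\le C(1+\|z-x_0\|)^{d+1}\exp\Big((1-\epsilon)\sup_{\|z'-z\|\le1}u(z')\Big).
$$

By the Paley–Wiener–Schwartz theorem, $g=f\psi(\cdot-x_0)$ belongs to $\mathcal B_\Omega$.

Let $u^*$ be the supremum of $u$ over the points of $\mathbb C^d$ within distance $2$ of $\Lambda_0$. Applying (1) to the kernels $k_x$ shows that each unit cube contains at most $CB$ points of $\Lambda$. Therefore

$$
1=|g(x_0)|^2\le k(0)\|g\|^2\le\frac{k(0)}A\sum_{\lambda\in\Lambda}|g(\lambda)|^2\le CKe^{2(1-\epsilon)u^*}. \tag{17}
$$

*Step 3: transfer to the loops.* Let $G$ be the Green function of $\mathbb C\setminus\mathcal C$ with pole at infinity, extended by zero on $\mathcal C$. It is locally bounded and tends to infinity. Hence

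$$
\vartheta_r:=1-\frac{\sup_{|z|\le2}G}{\min_{|z|=r}G}\to1\qquad\text{as }r\to\infty .
$$

Suppose that $v$ is subharmonic on $\mathbb C$, that $v\le0$ for $|z|\le r$, and that $v\le-\alpha\le0$ on $\mathcal C$. By the maximum principle,

$$
v\le-\alpha\Big(1-\frac{G}{\min_{|z|=r}G}\Big)\qquad\text{for }|z|\le r .
$$

In particular $v\le-\alpha\vartheta_r$ for $|z|\le2$.

The function $u-Cr$ is nonpositive on the polydisc of radius $r$ about any point of $\Lambda_0$. Apply the preceding inequality to it in each variable in turn. For large $r$ we obtain

$$
u^*-Cr\le\vartheta_r^d\sup_{P'}u .
$$

Take $r=\sqrt{\log K}$ and combine this with (17). As $K\to\infty$, uniformly in $P$,

$$
2\Theta(P')\le\frac{1+o(1)}{1-\epsilon}\log K .
$$

It follows that

$$
\gamma(\Omega)\le(1+\epsilon)\,\ell^*(\Omega,K)\Big(\frac{1+o(1)}{1-\epsilon}\log K\Big)^{d-1}.
$$

Letting $K\to\infty$ and then $\epsilon\to0$ gives the matching lower bound. The limit is positive and finite by Theorem 3.5. ∎

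## References

[1] J. Unnikrishnan and M. Vetterli, "Sampling high-dimensional bandlimited fields on low-dimensional manifolds," *IEEE Trans. Inf. Theory*, vol. 59, 2013; arXiv:1112.0136.

[2] K. Gröchenig, J. L. Romero, J. Unnikrishnan, and M. Vetterli, "On minimal trajectories for mobile sampling of bandlimited fields," *Appl. Comput. Harmon. Anal.*, vol. 39, 2015; arXiv:1312.7794.

[3] H. J. Landau, "Necessary density conditions for sampling and interpolation of certain entire functions," *Acta Math.*, vol. 117, pp. 37–52, 1967.

[4] P. Jaming, F. Negreira, and J. L. Romero, "The Nyquist sampling rate for spiraling curves," arXiv:1811.01771.

[5] A. Rashkovskii, A. Ulanovskii, and I. Zlotnikov, "On 2-dimensional mobile sampling," arXiv:2005.11193.

[6] B. Jaye and M. Mitkovski, "A sufficient condition for mobile sampling in terms of surface density," arXiv:2103.06340.

[7] M. Ehler and K. Gröchenig, "Quantitative constraints for stable sampling on the sphere," arXiv:2601.04119.

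[8] S. Kunis, "Positive quadrature and mobile sampling of multivariate trigonometric polynomials," arXiv:2608.11915.

[9] J. L. Yen, "On nonuniform sampling of bandwidth-limited signals," *IRE Trans. Circuit Theory*, vol. 3, pp. 251–257, 1956.

[10] A. W. Green, K. Le Balc'h, J. Martin, and M.-A. Orsoni, "On the dimension of observable sets for the heat equation," arXiv:2407.20954.

[11] K. Diederich and J. E. Fornæss, "A smooth curve in $\mathbb C^2$ which is not a pluripolar set," *Duke Math. J.*, vol. 49, pp. 931–936, 1982.

[12] R. J. Duffin and A. C. Schaeffer, "A class of nonharmonic Fourier series," *Trans. Amer. Math. Soc.*, vol. 72, pp. 341–366, 1952.

[13] A. Olevskii and A. Ulanovskii, *Functions with Disconnected Spectrum: Sampling, Interpolation, Translates*. Amer. Math. Soc., 2016.

[14] T. Ohsawa, "On the extension of $L^2$ holomorphic functions II," *Publ. Res. Inst. Math. Sci.*, vol. 24, pp. 265–275, 1988.

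[15] J. Beardwood, J. H. Halton, and J. M. Hammersley, "The shortest path through many points," *Proc. Cambridge Philos. Soc.*, vol. 55, pp. 299–327, 1959.

[16] F. John, "Extremum problems with inequalities as subsidiary conditions," in *Studies and Essays Presented to R. Courant*. Interscience, 1948, pp. 187–204.
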